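\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\def\Pr{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Ent}{{\mathsf H}}
\DeclareMathOperator*{\avg}{avg}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[theorem]
\newtheorem{notation}{Notation}
\newtheorem{example}{Example}

\begin{document}

\title{A Sharp Memory Threshold for Light-Tailed Delay with Random Linear Codes over Erasure Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver that keeps everything it hears has a light-tailed delay, while a receiver that discards failed attempts can have a heavy-tailed one. We ask how many bits of memory separate the two behaviors, and answer the question for the random linear rateless code over a Markov modulated erasure channel. Gaussian elimination decodes an $l$-bit packet as early as possible with $l^2/4+O(l)$ bits. We study two kinds of decoder with less memory. (I) The decoder is arbitrary. We prove that decoding within $t$ slots requires $l^2/4-O((l\log t)^{3/2})$ bits. Hence, for packet lengths with an exponential tail and $\sigma l^2$ bits of memory, the delay can be light-tailed if and only if $\sigma\ge1/4$. This also determines the memory needed to learn parities from polynomially many samples, for which Raz proved the constant $1/20$. (II) The decoder stores linear equations. Here we find the whole tradeoff: below the threshold, the best delay tail is a power law of index $\lambda/(1-2\sqrt\sigma)$, where $\lambda$ is the decay rate of the packet length. The proofs use the polynomial method and the polynomial Freiman--Ruzsa theorem.
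\end{abstract}

\section{Introduction}
Retransmissions can turn light-tailed packet lengths into heavy-tailed delays \cite{JT07}, and the effect remains visible when the lengths are bounded \cite{TS10}. Yang, Tan, Shroff and El Gamal \cite{YTSE} showed that receiver memory is decisive once coding is used. If the receiver caches all that it has received, incremental redundancy gives an exponential tail. If it discards each failed attempt and the code rate exceeds capacity, the tail is a power law. They proposed these two extremes as a benchmark for the tradeoff between complexity and delay. In this paper we count the memory in bits, let the receiver use it in any way, and locate the point at which the tail changes.

The question must be asked for a given code. We take the {\it random linear rateless code}, in which each slot carries a random parity of the packet together with its coefficient vector. This is the basic model of what a receiver sees under random linear network coding \cite{Ho06}. It differs from the setting of \cite{YTSE}, where one codeword is sent repeatedly. The coefficient vectors are truly random here, so the receiver cannot regenerate them from a short seed.

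Decoding this code with bounded memory is known in learning theory as {\it parity learning}. Steinhardt, Valiant and Wager \cite{SVW} conjectured that learning $l$ bits takes either $l^2/4$ bits of memory or $2^{l/4}$ samples. Raz \cite{Raz16} proved that $\sigma l^2$ bits force exponentially many samples when $\sigma<1/20$. He also observed that $l^2/4+O(l)$ bits suffice for Gaussian elimination, and that $(9/64+o(1))l^2$ bits suffice with $2^{l/4}$ samples, so the two conjectured constants cannot hold together. The quadratic lower bound has since been extended to many other problems \cite{Raz17,GRT,BOY} and to several passes \cite{LTWY}. To our knowledge all of these arguments lose a constant factor in the memory. They leave open whether some decoder, possibly one that stores nonlinear functions of its observations, achieves linear delay with a fraction of the memory of Gaussian elimination.

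We show that there is no such decoder. We treat two scenarios. An {\bf arbitrary decoder} is limited only by its number of memory states. A {\bf linear decoder} holds a system of linear equations, which it may combine, discard and compress in any manner. In each scenario we consider first a packet of {\it fixed length}, and then a random length with {\it infinite support} whose tail decays at rate $\lambda$.

\subsection*{Contribution}
\begin{itemize}
\item For arbitrary decoders, the least memory that permits polynomial delay is $(1/4+o(1))l^2$. With $(1/4-\delta)l^2$ bits the delay jumps to $2^{\Omega(l^{1/3})}$. The memory constant proposed in \cite{SVW} is thus the true threshold for parity learning with polynomially many samples.
\item For random lengths, an exponential delay tail is achievable with $(\sigma+o(1))l^2$ bits exactly when $\sigma\ge1/4$. Below this value every reliable decoder has a tail heavier than any Weibull tail.
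\item For linear decoders and $\sigma<1/4$, the optimal mean delay is $2^{(1-2\sqrt\sigma+o(1))l}$ and the optimal power law index is $\lambda/(1-2\sqrt\sigma)$. We do not prove these two formulas for arbitrary decoders.
\end{itemize}

Section \ref{model} gives the model. Sections \ref{arb} and \ref{lin} state the results for arbitrary and for linear decoders, and Section \ref{num} evaluates them on two examples. All proofs are in Section \ref{proofs}.

\section{System Model}\label{model}
Time is slotted and logarithms are to base $2$. The channel is driven by an irreducible, aperiodic Markov chain $\{Y_t\}_{t\ge1}$ with finitely many states and transition matrix $\Pi$. Each state is either good or bad, and at least one is good. The symbol sent in slot $t$ is received if $Y_t$ is good, and is erased otherwise.

A packet has a length $L\ge1$, known at both ends, and its content $x$ is uniform on $\F_2^L$. When $L$ is random we assume, as in \cite{YTSE}, that for some $\lambda>0$ and $z>0$,
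\begin{align}
\lim_{y\to\infty}\frac{\log\Pr[y<L<y+z]}{y}=-\lambda.\label{tail}
\end{align}
In slot $t$ the sender transmits the symbol $(a_t,a_t\cdot x)$. Given $L$, the vectors $a_t$ are uniform on $\F_2^L$ and independent of each other and of $x$. The channel is independent of all of these.

\begin{definition}[Arbitrary decoder]
A decoder with $S$ bits of memory is in one of at most $2^S$ states between slots. In each slot it either moves to a new state, or stops and outputs an estimate $\hat x$. Its action is any function of its state, the slot number, the current channel output and an independent random seed. The seed and the computation within a slot are free. The delay $T$ is the slot in which the decoder stops.
\end{definition}

\begin{definition}[Linear decoder]
A decoder is linear if, for each slot and seed, each state $v$ is labelled by a subspace $N(v)\subseteq\F_2^L$, the span of the coefficient vectors of the equations it holds. The initial label is $\{0\}$. A move from $v$ to $v'$ on the symbol $(a,a\cdot x)$ must satisfy $N(v')\subseteq N(v)+\langle a\rangle$, where $a=0$ for an erasure. The decoder may stop only when $N(v)+\langle a\rangle=\F_2^L$.
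\end{definition}

Linear decoders correspond to the affine branching programs of \cite{Raz16}. They include elimination and peeling decoders with any buffer management rule.

\begin{definition}
Suppose that a decoder uses $S(l)$ bits when $L=l$. Its {\it memory coefficient} is $\sigma=\limsup_{l\to\infty}S(l)/l^2$. It is {\it reliable} if $\Pr[T<\infty,\hat x=x\mid L=l]\ge2/3$ for all $l$.
\end{definition}

\subsection*{Notations}
\begin{notation}
We write $\langle\cdot\rangle$ for the span over $\F_2$, $N^\perp$ for the orthogonal complement of $N$, $\avg$ for an average over a finite set, and $\chi_\xi(x)=(-1)^{\xi\cdot x}$. Shannon entropy is $\Ent$.
\end{notation}
\begin{notation}\label{rate}
Let $D_\theta$ be the diagonal matrix with entry $2^{-\theta}$ at good states and $1$ at bad states, and let $\rho$ denote the Perron--Frobenius eigenvalue. Put $\Lambda(\theta)=-\log\rho(\Pi D_\theta)$. This function is continuous, and it is positive for $\theta>0$.
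\end{notation}

\section{Arbitrary Decoder}\label{arb}
\subsection{Packet with fixed length}
A system of rank $i$ in reduced echelon form is described by its pivot set, at most $i(l-i)$ further entries, and its right-hand side. Gaussian elimination therefore runs in $l^2/4+2l$ bits \cite{Raz16}, and it stops as soon as the received symbols determine $x$. Our main theorem is the matching converse.

\begin{theorem}[Memory threshold]\label{main}
There is an absolute constant $C$ with the following property. Let $L=l\ge2$ and let $t\ge l$ be an integer. Every decoder with
\begin{align}
S\le\frac{l^2}{4}-C\,(l\log t)^{3/2}\notag
\end{align}
bits of memory satisfies
\begin{align}
\Pr[T\le t,\ \hat x=x]\le2^{-\sqrt{l\log t}}.\notag
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section \ref{mainproof}.
\end{IEEEproof}
\begin{remark}
For a channel without erasures this is a statement about parity learning. Any learner that uses polynomially many samples needs $l^2/4-O((l\log l)^{3/2})$ bits. For fixed $\delta>0$, a learner with $(1/4-\delta)l^2$ bits needs $2^{\Omega(l^{1/3})}$ samples. The proof gives $C=3000$, so the content of the theorem is asymptotic.
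\end{remark}

\subsection{Packet with infinite support}
With a random length, the jump in delay becomes a change in the type of the tail.

\begin{theorem}[Light versus heavy tails]\label{phase}
Let $L$ satisfy (\ref{tail}).
\begin{enumerate}
\item Gaussian elimination has memory coefficient $1/4$, never errs, and satisfies
\begin{align}
\lim_{t\to\infty}\frac{\log\Pr[T>t]}{t}=-\Lambda(\min\{\lambda,1\})<0.\notag
\end{align}
\item Every reliable decoder with memory coefficient $\sigma<1/4$ satisfies
\begin{align}
\liminf_{t\to\infty}\frac{\log\Pr[T>t]}{(\log t)^3}\ge-\frac{\lambda C^2}{(1/4-\sigma)^2}.\notag
\end{align}
\end{enumerate}
Here $\Lambda$ is as in Notation \ref{rate} and $C$ is as in Theorem \ref{main}.
\end{theorem}
\begin{IEEEproof}
See Section \ref{phaseproof}.
\end{IEEEproof}
\begin{remark}
Below the threshold, $\E[\exp(T^\beta)]=\infty$ for every $\beta>0$. The threshold depends neither on the channel nor on $\lambda$. A better channel, or a faster exponential decay of the packet length, cannot make up for missing memory.
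\end{remark}

\section{Linear Decoder}\label{lin}
A decoder that is short of memory can wait for symbols that involve only a few of the unknown bits, as suggested in \cite{Raz16}. We show that no linear decoder does better on the exponential scale.

\subsection{Packet with fixed length}
\begin{theorem}\label{linfix}
Let $L=l$.
\begin{enumerate}
\item Every linear decoder with $S$ bits of memory satisfies, for all integers $t\ge1$,
\begin{align}
\Pr[T\le t]\le 8\,l\,t\;2^{\,2\sqrt{S+l}-l}.\notag
\end{align}
\item For each integer $1\le s\le l$ there is an error-free linear decoder with at most $s^2/4+4l$ bits such that $\E[T^\beta]\le C_\beta(l2^{l-s})^\beta$ for all $\beta>0$, where $C_\beta$ depends only on $\beta$ and the channel.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section \ref{linfixproof}.
\end{IEEEproof}
\begin{remark}
For $0<c<1$, a linear decoder therefore needs $((1-c)^2/4+o(1))l^2$ bits to reach mean delay $2^{cl}$, and this amount suffices. At $c=1/4$ the constant is Raz's $9/64$.
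\end{remark}

\subsection{Packet with infinite support}
\begin{theorem}[Optimal power law]\label{power}
Let $L$ satisfy (\ref{tail}) and let $0\le\sigma<1/4$. Every linear decoder with memory coefficient at most $\sigma$ satisfies
\begin{align}
\liminf_{t\to\infty}\frac{\log\Pr[T>t]}{\log t}\ge-\frac{\lambda}{1-2\sqrt\sigma}.\notag
\end{align}
There is an error-free one for which the limit exists and equality holds.
\end{theorem}
\begin{IEEEproof}
See Section \ref{powerproof}.
\end{IEEEproof}
\begin{remark}
If $\lambda<1-2\sqrt\sigma$, then every such decoder has $\E[T]=\infty$, so its throughput $\E[L]/\E[T]$ is zero. If $\lambda>1-2\sqrt\sigma$, positive throughput is achievable.
\end{remark}

\section{Numerical Examples}\label{num}
The values below are computed from the theorems.
\begin{example}
Let $l=1024$. Gaussian elimination uses at most $264{,}192$ bits and needs fewer than $1026$ received symbols on average. Now reduce the memory to $235{,}930$ bits, which is $90\%$ of $l^2/4$. By Theorem \ref{linfix}, every linear decoder has $\Pr[T\le t]\le2^{-37}t$, even without erasures.
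\end{example}
\begin{example}
Let $\lambda=0.1$ and let erasures be i.i.d.\ with probability $1/2$. For $\sigma=0.16$, $0.2025$ and $0.2401$, the best linear decoder has power law index $0.5$, $1$ and $5$, respectively. At $\sigma=0.25$ the tail is exponential, with rate $-\log(\frac12+\frac12 2^{-0.1})\approx0.049$.
\end{example}

\section{Proofs}\label{proofs}
The plan for Theorem \ref{main} is as follows. Lemma \ref{poly} shows that a subspace which absorbs random vectors cannot be steered into a small collection. This is the source of the constant $1/4$. Lemmas \ref{core} and \ref{fourier} attach such a subspace to an arbitrary decoder, and show that it accounts for the large Fourier coefficients of the posterior. Lemmas \ref{structure} and \ref{restart} bound the remaining, nonlinear, information by running the decoder on symbols that are consistent with many packets at once. The decoder can then be restarted from a linear initial condition, which doubles the time for which we control it.

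We use the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite[Theorem 1.8]{GGMT}, in the case of two equal distributions. It states that if $y,y'$ are i.i.d.\ on $\F_2^n$, then there is a subspace $H$ such that, for $Z$ uniform on $H$ and independent of $y$,
\begin{align}
2\Ent(y+Z)-\Ent(y)-\log|H|\le11\big(\Ent(y+y')-\Ent(y)\big).\label{pfr}
\end{align}

\subsection{Lemmas}
Call a family $\mathcal L$ of subspaces of $\F_2^n$ {\it $(k,b)$-robust} if it has these properties:
\begin{itemize}
\item it contains $\{0\}$ and is closed under taking subspaces;
\item if $N\in\mathcal L$ and $\dim N<k$, then $N+\langle a\rangle\in\mathcal L$ for all but at most $kb$ vectors $a$.
\end{itemize}
The first lemma adapts the polynomial method used for Kakeya sets and mergers \cite{Dvir,DW}.

\begin{lemma}\label{poly}
Let $k\ge1$ and $1\le b\le2^n$ be integers. Let $\mathcal B$ be a collection of $k$-dimensional subspaces of $\F_2^n$ with $|\mathcal B|2^{k^2}<b^k$. Then some $(k,b)$-robust family is disjoint from $\mathcal B$.
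\end{lemma}
\begin{IEEEproof}
Identify $\F_2^n$ with the field of order $2^n$. The polynomials in $k$ variables over this field with all individual degrees below $b$ form a space of dimension $b^k$. Each member of $\mathcal B$ has at most $2^{k^2}$ ordered bases, so some nonzero $P$ in this space vanishes at all of them. Since $b\le2^n$, $P$ is not the zero function. Let
\begin{align}
\mathcal L=\{N:\ N\subseteq\langle y_1,\dots,y_k\rangle\text{ for some }y\text{ with }P(y)\ne0\}.\notag
\end{align}
This family contains $\{0\}$, is closed under taking subspaces, and avoids $\mathcal B$.

Let $N\in\mathcal L$ have witness $y$ and dimension less than $k$. Then $N$ is the image of a proper subspace $E\subset\F_2^k$ under $e\mapsto\sum_ie_iy_i$. Choose a nonzero $c\in E^\perp$ and an index $i_0$ with $c_{i_0}=1$. For $a\in\F_2^n$ put
\begin{align}
y_i(a)=y_i+c_i\,(a+y_{i_0}),\qquad1\le i\le k.\notag
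\end{align}
For $e\in E$ we have $\sum_ie_iy_i(a)=\sum_ie_iy_i$, and also $y_{i_0}(a)=a$. So the span of $y(a)$ contains $N+\langle a\rangle$. Now $P(y(a))$ is a polynomial in $a$ of degree less than $kb$, and it is nonzero at $a=y_{i_0}$. It therefore has at most $kb$ roots.
\end{IEEEproof}

The next lemma is a variant of Raz's greedy grouping of subspaces \cite[Section 4]{Raz16}. His version makes each group close to uniform, at a cost of order $n^2$ bits. We ask only for small Fourier coefficients, which costs much less.

\begin{lemma}\label{core}
Let $U$ be a random subspace of $\F_2^n$ of dimension at most $k$, and let $K\ge1$. There is a function $U\mapsto c(U)$, with $c(U)$ a subspace of $U$, that takes at most $K^{k+1}$ values other than $\{0\}$ and satisfies $\Pr[\xi\in U\setminus c(U)]\le2/K$ for every $\xi$.
\end{lemma}
\begin{IEEEproof}
We define $c$ in rounds. Let $O$ be the event that $c(U)$ is still undefined. While $\Pr[O]\ge1/K$, choose $N$ maximal under inclusion subject to
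\begin{align}
\Pr[O,\ N\subseteq U]\ge K^{-\dim N}\Pr[O].\notag
\end{align}
The subspace $\{0\}$ qualifies, so such an $N$ exists. Set $c(U)=N$ on $O_N=O\cap\{N\subseteq U\}$. Since $\Pr[O_N]\ge K^{-k-1}$, there are at most $K^{k+1}$ rounds. By maximality, $\Pr[O_N,\xi\in U]\le\Pr[O_N]/K$ for $\xi\notin N$. The event left at the end has probability below $1/K$, and on it we set $c(U)=\{0\}$.
\end{IEEEproof}

For the remaining three lemmas fix integers $n\ge3$ and $m\ge\log n$, and put
\begin{gather}
j=2\lceil40\sqrt{nm}\rceil,\qquad u=mj,\qquad k=\lfloor n/2\rfloor-4u,\qquad b=2^{n-3u},\notag\\
\omega=k2^{-2u},\qquad\kappa=2^{-4(66n/j+1)},\qquad G=\log(128j^2/\kappa^2).\notag
\end{gather}
We also fix a number $S_0$ and assume
\begin{align}
0\le S_0\le n^2/4-7nu.\label{S0}
\end{align}
This forces $u\le n/28$, hence $m^3\le n$ and $\log j\le m\le\sqrt{n/m}$. Since $G=15+2\log j+528n/j$, we get
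\begin{align}
G\le24\sqrt{n/m},\qquad mG\le u,\qquad2^m\omega\le2^{-u}.\label{params}
\end{align}
A random subspace $N$ is {\it $\eta$-generic} if its dimension is always less than $k$ and $\Pr[N\notin\mathcal L]\le\eta$ for every $(k,b)$-robust family $\mathcal L$. This is a property of the law of $N$ alone. Any random subspace of an $\eta$-generic subspace is $\eta$-generic.

\begin{definition}[Experiment]
An experiment consists of finite state sets $V_0,V_1,\dots$, a subspace $A(v)\subseteq\F_2^n$ for each state $v$, rules that determine $v_{t+1}\in V_{t+1}$ from $v_t\in V_t$ and a sample $a_t\in A(v_t)$, and a random initial pair $(v_0,N_0)$, where $N_0$ is a subspace.

For $i\ge0$ the measure $\Pr_i$ is defined as follows. Draw $(v_0,N_0)$, and then draw $x_1,\dots,x_i$ independently and uniformly from $N_0^\perp$. At each time $t$, draw $a_t$ uniformly from $A(v_t)\cap\langle x_1,\dots,x_i\rangle^\perp$. We write $p_t$ for the law of $(v_t,x_1)$ under $\Pr_1$.

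For $0\le r\le m$, the experiment has {\it order $r$} if every $V_t$ has at most $2^{S_0+(m-r)jn}$ elements, every $A(v)$ has codimension at most $(m-r)j$, and $N_0$ is $(2^m-2^r)\omega$-generic.
\end{definition}

\begin{definition}
A law $p(v,x)$ is {\it $(d,\alpha)$-hidden} if $p(v,x)\le2^{d-n}q(v)+e(v,x)$ for some probability distribution $q$ and some $e\ge0$ of total mass at most $\alpha$.
\end{definition}

Informally, the state then holds at most $d$ bits about $x$, except with probability $\alpha$.

\begin{lemma}\label{fourier}
Consider an experiment with $|V_t|\le2^{S_0+nu}$ for all $t$, with all codimensions at most $u$, and with $N_0$ $\eta$-generic. Let $\tau\le2^m$ and $\eta+\tau\omega\le2^{-u}$. Suppose that $p_t$ is $(d,\alpha)$-hidden for all $t<\tau$, where $k\le d\le k+u$. Then under $\Pr_0$ there is an $(\eta+\tau\omega)$-generic random subspace $N_\tau$ such that
\begin{align}
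\sum_v\max_\xi\Big|\E_1[\chi_\xi(x_1);v_\tau=v]-\Pr_0[v_\tau=v,\ \xi\in N_\tau]\Big|\le\tau(2\alpha+7\cdot2^{-u}).\label{approx}
\end{align}
\end{lemma}
\begin{IEEEproof}
{\it Construction.} Work under $\Pr_0$. Given $N_t$, let $U_{t+1}=N_t+\langle a_t\rangle$. For each $v$, apply Lemma \ref{core} with $K=2^u$ to the law of $U_{t+1}$ given $v_{t+1}=v$, and call the resulting subspace $N'_{t+1}$. If $\dim N'_{t+1}<k$, let $N_{t+1}=N'_{t+1}$. Otherwise we say that an overflow occurs, and let $N_{t+1}=\{0\}$.

Given the past, $a_t$ is uniform on a set of size at least $2^{n-u}$, and $kb2^{u-n}=\omega$. So for every $(k,b)$-robust $\mathcal L$, by induction on $t$,
\begin{align}
\Pr_0[N_{t+1}\notin\mathcal L]\le\Pr_0[U_{t+1}\notin\mathcal L]\le\Pr_0[N_t\notin\mathcal L]+\omega\le\eta+(t+1)\omega.\label{leak}
\end{align}
Thus $N_\tau$ is $(\eta+\tau\omega)$-generic.

Let $\mathcal B$ consist of all $k$-dimensional values of $N'_1,\dots,N'_\tau$. Then
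\begin{align}
|\mathcal B|2^{k^2}\le2^{m+S_0+nu+u(k+1)+k^2}<2^{k(n-3u)}=b^k.\notag
\end{align}
Indeed, $k(n-k)\ge n^2/4-25u^2\ge S_0+6nu$ by (\ref{S0}), while $m+nu+u(k+1)+3uk\le4nu$. Take $\mathcal L$ from Lemma \ref{poly}. An overflow implies $U_{t+1}\notin\mathcal L$, so by (\ref{leak}) it has probability at most $2^{-u}$ at each step. Together with Lemma \ref{core}, this gives
\begin{align}
\sum_v\max_\xi\Pr_0[v_{t+1}=v,\ \xi\in U_{t+1}\setminus N_{t+1}]\le3\cdot2^{-u}.\label{drop}
\end{align}

{\it One step.} Define
\begin{align}
\nu_t(v,\xi)=\Pr_0[v_t=v,\xi\in N_t],\qquad\psi_t(v,\xi)=\E_1[\chi_\xi(x_1);v_t=v]-\nu_t(v,\xi),\notag
\end{align}
and $\Delta_t=\sum_v\max_\xi|\psi_t(v,\xi)|$. Since $x_1$ is uniform on $N_0^\perp$, we have $\Delta_0=0$.

The two terms of $\psi_t$ obey the same recursion, apart from two exceptional events. Under $\Pr_1$, a sample $a\in A(v_t)$ has conditional probability $(1+\chi_a(x_1))/|A(v_t)|$, unless $x_1\in A(v_t)^\perp$. Under $\Pr_0$, we have ${\bf1}(\xi\in U_{t+1})={\bf1}(\xi\in N_t)+{\bf1}(\xi+a_t\in N_t)$, unless $a_t\in N_t$. In each exceptional case the stated expression is twice the true one. Summing over the pairs $(v,a)$ that lead to each next state, and using (\ref{drop}), we obtain
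\begin{align}
\Delta_{t+1}\le{}&\sum_v\avg_{a\in A(v)}\max_\xi|\psi_t(v,\xi)+\psi_t(v,\xi+a)|\notag\\
&+\Pr_1[x_1\in A(v_t)^\perp]+\Pr_0[a_t\in N_t]+3\cdot2^{-u}.\label{step}
\end{align}
Note that $k\le d\le n/2-3u$. The first probability is at most $2^{u+d-n}+\alpha\le2^{-u}+\alpha$, and the second is at most $2^{k+u-n}\le2^{-u}$. The sum in (\ref{step}) is at most
\begin{align}
\Delta_t+\sum_v\avg_{a\in A(v)}\max_\xi\min\{|\psi_t(v,\xi)|,|\psi_t(v,\xi+a)|\}.\label{cross}
\end{align}

Write $p_t=p'+e$, where $0\le p'\le2^{d-n}q$ and $e\ge0$ has mass at most $\alpha$. Let $\psi'(v,\xi)=\sum_xp'(v,x)\chi_\xi(x)-\nu_t(v,\xi)$. Replacing $\psi_t$ by $\psi'$ changes the sum in (\ref{cross}) by at most $\alpha$. Let $\|\cdot\|$ be the Euclidean norm in $\xi$. By Jensen's inequality,
\begin{align}
\avg_{a\in A(v)}\max_\xi\min\{|\psi'(v,\xi)|,|\psi'(v,\xi+a)|\}
\le\Big(\avg_{a\in A(v)}\sum_\xi\psi'(v,\xi)^2\psi'(v,\xi+a)^2\Big)^{1/4}
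\le\frac{\|\psi'(v,\cdot)\|}{2^{(n-u)/4}}.\notag
\end{align}
By Parseval's identity, the first term of $\psi'(v,\cdot)$ has norm $(2^n\sum_xp'(v,x)^2)^{1/2}\le(2^dq(v)\sum_xp'(v,x))^{1/2}$. The second has norm at most $2^{k/2}\Pr_0[v_t=v]$. The Cauchy--Schwarz inequality gives $\sum_v\|\psi'(v,\cdot)\|\le2\cdot2^{d/2}$. Since $d/2-(n-u)/4\le-u$, the expression (\ref{cross}) is at most $\Delta_t+\alpha+2\cdot2^{-u}$. Hence $\Delta_{t+1}\le\Delta_t+2\alpha+7\cdot2^{-u}$, and (\ref{approx}) follows.
\end{IEEEproof}

Let $v$ range over a finite set, and let $X$ be the matrix with columns $x_1,\dots,x_j\in\F_2^n$. A law of $(v,X)$ is {\it invariant} if it is unchanged by $X\mapsto X\Gamma$ for every invertible binary $j\times j$ matrix $\Gamma$. For a function $f(v,x)$ with values in $[0,1]$, put
\begin{align}
\theta(v,X)=\avg_{c\in\F_2^j\setminus\{0\}}f(v,Xc).\label{theta}
\end{align}
Note that $\theta(v,X\Gamma)=\theta(v,X)$. The first step of the next proof combines the conditioning argument of correlation rounding \cite{RT12} with the entropic Balog--Szemer\'edi--Gowers calculation of \cite{Tao10}.

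\begin{lemma}\label{structure}
Let $Q$ be an invariant law under which $\theta\ge\theta_0\ge16\cdot2^{-j/2}$ almost surely. Then there are an index $i<j$, a set $\mathcal G$ of values of $w=(v,x_1,\dots,x_i)$, and subspaces $J_w$ such that
\begin{align}
Q[w\in\mathcal G,\ x_{i+1}\in J_w]\ge\frac\kappa4,\qquad\avg_{x\in J_w}f(v,x)\ge\frac{\kappa\theta_0}{4}\quad\text{for all }w\in\mathcal G.\notag
\end{align}
\end{lemma}
\begin{IEEEproof}
{\it Finding a subspace.} The numbers $h_i=\Ent(x_{i+1}\mid v,x_1,\dots,x_i)$ lie in $[0,n]$. So there is an $i$ with $j/2\le i<j$ and $h_{i-1}-h_i\le2n/j$. Let $y=x_{i+1}$, let $\mu_w$ be its law given $w$, and let $y'$ be a copy of $y$ that is conditionally independent of $y$ given $w$. Put $w^-=(v,x_1,\dots,x_{i-1})$.

By invariance, each of $y$, $y'$, $y+x_i$ and $y'+x_i$ has entropy $h_{i-1}$ given $w^-$. The pairs $(y,y')$ and $(y+x_i,y'+x_i)$ each determine $y+y'$, and together they determine $(y,y',x_i)$. Submodularity gives
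\begin{align}
\Ent(y+y'\mid w^-)+\Ent(y,y',x_i\mid w^-)\le4h_{i-1}.\notag
\end{align}
The second term equals $h_{i-1}+2h_i$. Therefore
\begin{align}
\Ent(y+y'\mid w)-\Ent(y\mid w)\le3(h_{i-1}-h_i)\le6n/j.\notag
\end{align}
Apply (\ref{pfr}) to each $\mu_w$ to obtain a subspace $H_w$. Let $\bar\mu_w$ be the result of averaging $\mu_w$ over each coset of $H_w$. The left side of (\ref{pfr}) equals $\Ent(y\bmod H_w)+D_{\rm KL}(\mu_w\|\bar\mu_w)$. Both terms are nonnegative, so with $B=66n/j$,
\begin{align}
\E_Q[-\log\mu_w(y+H_w)]\le B,\qquad\E_Q[D_{\rm KL}(\mu_w\|\bar\mu_w)]\le B.\label{two}
\end{align}

{\it Finding a coset.} Let $g_w(x)$ be the average of $f(v,\cdot)$ over $x+\langle x_1,\dots,x_i\rangle$, and let $W_w=\{x:g_w(x)\ge\theta_0/2\}$. Recall that $\log(1/\kappa)=4(B+1)$. Each of the following three events has probability at most $1/4$.

(a) {\it $y\notin W_w$.} Fix $(v,X)$ and replace $X$ by $X\Gamma$, with $\Gamma$ uniformly random and invertible. Then $g_w(y)$ is an average of $f(v,Xc)$ over $2^i$ values of $c$. Any two of these values form a uniformly random pair of distinct nonzero vectors, so the covariances are nonpositive. The average thus has mean $\theta$ and variance at most $\theta2^{-i}$. By Chebyshev's inequality, it falls below $\theta/2$ with probability at most $4\cdot2^{-i}/\theta_0\le1/4$.

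(b) {\it $\mu_w(y+H_w)<\kappa$.} Use Markov's inequality and the first bound in (\ref{two}).

(c) {\it $y\in W_w$, and $W_w$ has density less than $\kappa$ in $y+H_w$.} If $y$ were drawn from $\bar\mu_w$, this event would have probability at most $\kappa$. By data processing and the second bound in (\ref{two}), its true probability is at most $(B+1)/\log(1/\kappa)=1/4$.

Let $\mathcal G$ be the set of $w$ for which some coset $y_w+H_w$ has $\mu_w$-measure at least $\kappa$ and contains a fraction at least $\kappa$ of points from $W_w$. If none of the three events occurs then $w\in\mathcal G$, so $Q[w\in\mathcal G]\ge1/4$. Put $J_w=H_w+\langle y_w,x_1,\dots,x_i\rangle$. Then $\mu_w(J_w)\ge\kappa$, which proves the first claim. The average of $f(v,\cdot)$ over $J_w$ equals the average of $g_w$ over $H_w+\langle y_w\rangle$. This is at least $\frac12\cdot\kappa\cdot\theta_0/2$, which proves the second.
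\end{IEEEproof}

The last lemma uses minimax duality in the manner of the dense model theorem \cite{RTTV}.

\begin{lemma}\label{restart}
Let $r<m$, $\tau=2^r$ and $k\le d\le k+u$. Suppose that in every experiment of order $r$, the law $p_t$ is $(d,\alpha)$-hidden for all $t<\tau$. Put $\varepsilon=\tau(2\alpha+7\cdot2^{-u})$. Then for every experiment of order $r+1$ there is a random pair $(\tilde v,\tilde N)$, with $\tilde v\in V_\tau$ and $\tilde N$ $(2^m-2^r)\omega$-generic, such that
\begin{align}
\sum_{v,x}\big(p_\tau(v,x)-2^G\tilde p(v,x)\big)^+\le2^G(\varepsilon+2^{-j/2}).\label{dom}
\end{align}
Here $\tilde p$ is the law of $(\tilde v,\tilde x)$, where $\tilde x$ is uniform on $\tilde N^\perp$ given $(\tilde v,\tilde N)$.
\end{lemma}
\begin{IEEEproof}
{\it Adding secrets to the state.} For $0\le i<j$, form a new experiment with states $(v,x_1,\dots,x_i)$ and sample spaces $A(v)\cap\langle x_1,\dots,x_i\rangle^\perp$. Its rules act on $v$ as before and leave $x_1,\dots,x_i$ unchanged. Its initial pair is $((v_0,x_1,\dots,x_i),N_0)$, drawn from $\Pr_i$. Its measures with zero secrets and one secret are the original $\Pr_i$ and $\Pr_{i+1}$.

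The law of $N_0$ is unchanged, so the new experiment has order $r$. Lemma \ref{fourier} applies to it with $\eta=(2^m-2^{r+1})\omega$. Write $w_i=(v_\tau,x_1,\dots,x_i)$. We obtain under $\Pr_i$ a $(2^m-2^r)\omega$-generic subspace $N^{(i)}$ with
\begin{align}
\sum_w\max_\xi\Big|\E_{i+1}[\chi_\xi(x_{i+1});w_i=w]-\Pr_i[w_i=w,\ \xi\in N^{(i)}]\Big|\le\varepsilon.\label{level}
\end{align}
Taking $\xi=0$ shows that the laws of $w_i$ under $\Pr_{i+1}$ and $\Pr_i$ are within $\varepsilon$ in $\ell^1$. Consequently, for $0\le i\le j$,
\begin{align}
\sum_w\big|\Pr_j[w_i=w]-\Pr_i[w_i=w]\big|\le(j-i)\varepsilon.\label{consistent}
\end{align}

{\it Duality.} Genericity is a finite system of linear inequalities on the law of $(\tilde v,\tilde N)$. So the admissible laws $\tilde p$ form a nonempty compact convex set. The left side of (\ref{dom}) is the maximum of $\sum(p_\tau-2^G\tilde p)f$ over functions $f$ with values in $[0,1]$. By the minimax theorem, it suffices to find an admissible $\tilde p$ for each $f$ separately. Let $M=\sum p_\tau f$. We may assume $M>2^G(\varepsilon+2^{-j/2})$, since otherwise any $\tilde p$ will do. We shall construct $\tilde p$ with $\sum\tilde pf\ge2^{-G}M$.

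The law of $(v_\tau,X)$ under $\Pr_j$ is invariant, because the columns of $X$ are i.i.d.\ uniform on a subspace and the samples depend only on their span. With $\theta$ as in (\ref{theta}), invariance and (\ref{consistent}) give
\begin{align}
\bar\theta:=\E_j[\theta]=\E_j[f(v_\tau,x_1)]\ge M-j\varepsilon\ge M/2.\notag
\end{align}
We have $\int_{\bar\theta/2}^1\Pr_j[\theta\ge s]\,ds\ge\bar\theta/2$ and $\int_{\bar\theta/2}^1ds/s=\ln(2/\bar\theta)<j$. Hence there is a $\theta_0\ge\bar\theta/2$ for which $\pi=\Pr_j[\theta\ge\theta_0]$ satisfies
\begin{align}
\pi\ge\pi\theta_0\ge\frac{\bar\theta}{2j}\ge\frac{M}{4j}.\label{pi}
\end{align}
The law $\Pr_j[\,\cdot\mid\theta\ge\theta_0]$ of $(v_\tau,X)$ is invariant, and $\theta_0\ge M/4\ge16\cdot2^{-j/2}$. Take $i$, $\mathcal G$ and $J_w$ from Lemma \ref{structure}. By (\ref{consistent}),
\begin{align}
\Pr_{i+1}[w_i\in\mathcal G,\ x_{i+1}\in J_{w_i}]\ge\frac{\pi\kappa}{4}-(j-1)\varepsilon.\notag
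\end{align}
The indicator of a subspace $J$ is $\avg_{\xi\in J^\perp}\chi_\xi$. So (\ref{level}) yields
\begin{align}
\E_i\left[\frac{|N^{(i)}\cap J_{w_i}^\perp|}{|J_{w_i}^\perp|};\ w_i\in\mathcal G\right]\ge\frac{\pi\kappa}{4}-j\varepsilon\ge\frac{\pi\kappa}{8},\label{overlap}
\end{align}
where the last step uses (\ref{pi}) and $M>2^G\varepsilon$.

Under $\Pr_i$, let $\tilde v=v_\tau$. Let $\tilde N=N^{(i)}\cap J_{w_i}^\perp$ if $w_i\in\mathcal G$, and $\tilde N=\{0\}$ otherwise. This pair is admissible because $\tilde N\subseteq N^{(i)}$. When $w_i\in\mathcal G$, the space $J_{w_i}$ lies in $\tilde N^\perp$ and fills a fraction $|\tilde N|/|J_{w_i}^\perp|$ of it. By Lemma \ref{structure}, (\ref{overlap}) and (\ref{pi}),
\begin{align}
\sum\tilde pf\ge\frac{\pi\kappa}{8}\cdot\frac{\kappa\theta_0}{4}\ge\frac{\kappa^2M}{128j}\ge2^{-G}M,\notag
\end{align}
as required.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
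\begin{IEEEproof}
Keep the parameters above, assume (\ref{S0}), and put
\begin{align}
d_r=k+rG,\qquad\alpha_r=2^{r(G+m+3)-j/2}.\notag
\end{align}
By (\ref{params}), $d_r\le k+u$ for $r\le m$. We claim that for $0\le r\le m$, in every experiment of order $r$, the law $p_t$ is $(d_r,\alpha_r)$-hidden for all $t<2^r$.

For $r=0$ we have $p_0(v,x)\le2^{k-n}\Pr[v_0=v]$, since $\dim N_0<k$. Assume the claim for some $r<m$, and take an experiment of order $r+1$. It also has order $r$, which settles the times before $\tau=2^r$.

Apply Lemma \ref{restart} and restart the experiment at time $\tau$ from the pair $(\tilde v,\tilde N)$. The restarted experiment has order $r$, so its laws $\tilde p_t$ are $(d_r,\alpha_r)$-hidden for $t<\tau$. The same Markov kernel carries $p_\tau$ to $p_{\tau+t}$ and $\tilde p$ to $\tilde p_t$. Hence (\ref{dom}) also holds for $p_{\tau+t}$ and $\tilde p_t$. It follows that $p_{\tau+t}$ is $(d_r+G,\alpha')$-hidden, where
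\begin{align}
\alpha'=2^G\big(\alpha_r+2^r(2\alpha_r+7\cdot2^{-u})+2^{-j/2}\big)\le2^{G+r+4}\alpha_r\le\alpha_{r+1}.\notag
\end{align}
Here we used $2^{-u}\le2^{-j/2}\le\alpha_r$. This proves the claim.

By (\ref{params}), $m(G+m+3)\le28\sqrt{nm}$, so $\alpha_m\le2^{-12\sqrt{nm}}$. Thus, in an experiment of order $m$ and for $t<2^m$, any function of $v_t$ equals $x_1$ with probability at most
\begin{align}
2^{d_m-n}+\alpha_m\le2^{-n/2}+2^{-12\sqrt{nm}}\le2^{1-12\sqrt{nm}}.\label{guess}
\end{align}

Now take a decoder as in the theorem, with $C=3000$. Set $n=l+1$, $m=\lfloor\log t\rfloor+1$ and $S_0=S+n$. Then $2^m\ge t+1\ge n$ and $nm\le3l\log t$. So $7nu\le574(nm)^{3/2}\le2983(l\log t)^{3/2}$, and (\ref{S0}) holds.

Fix the seed and the erasure pattern, which are independent of the packet and the coefficient vectors. Define an experiment with $N_0=\{0\}$ and $A(v)=\F_2^n$. Its states are those of the decoder, plus one absorbing state for each possible estimate. It reads a sample in $\F_2^{l+1}$ as a coefficient vector followed by a parity bit, and ignores the sample in erased slots. This experiment has order $m$.

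With probability $1/2$ the secret has the form $x_1=(x,1)$. Given this event, $x$ is uniform on $\F_2^l$, and the samples, being uniform on $\langle x_1\rangle^\perp$, have exactly the law of the symbols $(a,a\cdot x)$. By (\ref{guess}), the decoder outputs $x$ within $t$ slots with probability at most $2^{2-12\sqrt{nm}}\le2^{-\sqrt{l\log t}}$. Averaging over the seed and the erasure pattern completes the proof.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{phase}}\label{phaseproof}
\begin{IEEEproof}
1) Let $R_t$ be the number of symbols received by slot $t$. Given $R_t=r$ and $L=l$, we have $T>t$ exactly when $r$ uniform vectors fail to span $\F_2^l$. This has probability at least $2^{-r}$ and at most $2^{l-r}$, and it has probability $1$ if $l>r$. By (\ref{tail}), $\Pr[L=l]\le2^{-(\lambda-o(1))l}$ and $\Pr[L>r]\ge2^{-(\lambda+o(1))r}$.

Put $\lambda'=\min\{\lambda,1\}$ and sum over $l$. For each $\epsilon>0$ there is a $c>0$ such that, for all $r$ and $t$,
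\begin{align}
c\,2^{-(\lambda'+\epsilon)r}\le\Pr[T>t\mid R_t=r]\le c^{-1}2^{-(\lambda'-\epsilon)r}.\notag
\end{align}
By the Perron--Frobenius theorem, $t^{-1}\log\E[2^{-\theta R_t}]\to-\Lambda(\theta)$. Take expectations and let $\epsilon\to0$.

2) Fix $0<\delta<1/4-\sigma$ and let $y=(C/\delta)^2(\log t)^3$. For large $t$ and every integer $l\in(y,y+z)$, we have $l\le t$ and
\begin{align}
S(l)\le(1/4-\delta)l^2\le l^2/4-C(l\log t)^{3/2}.\notag
\end{align}
Theorem \ref{main} and reliability give $\Pr[T>t\mid L=l]\ge1/2$. Hence $\Pr[T>t]\ge\frac12\Pr[y<L<y+z]=2^{-(\lambda+o(1))y}$. Now let $\delta\to1/4-\sigma$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{linfix}}\label{linfixproof}
\begin{IEEEproof}
1) Let $k=\lceil\sqrt{S+l}\rceil$ and $b=2^{2k+1}$. The bound is trivial unless $t\le2^l$ and $b\le2^l$, so assume both. In particular $k<l$. Fix $x$, the seed and the erasure pattern. Let $\mathcal B$ be the set of $k$-dimensional labels of states in the first $t$ slots. Then $|\mathcal B|2^{k^2}\le2^{S+l+k^2}<b^k$. Lemma \ref{poly} gives a $(k,b)$-robust family $\mathcal L$ disjoint from $\mathcal B$.

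The dimension of the label rises by at most one per slot, so it equals $k$ at some time before the decoder stops. If $T\le t$, the label at the first such time lies outside $\mathcal L$. The label starts in $\mathcal L$, and until that time it leaves $\mathcal L$ with probability at most $kb2^{-l}$ per slot. Thus $\Pr[T\le t]\le tkb2^{-l}\le8lt\,2^{2\sqrt{S+l}-l}$.

2) Cover the $l$ coordinates by $\lceil l/s\rceil$ windows of $s$ coordinates each, and treat the windows in turn. Accept only symbols whose coefficient vector is supported in the current window, and run Gaussian elimination on them. The echelon form, the bits already recovered and the window index fit in $s^2/4+4l$ bits. This decoder is linear and never errs.

Each received symbol raises the rank in the current window with probability at least $2^{s-1-l}$, and at most $2l$ rises are needed in all. So the number $R$ of received symbols that the decoder consumes is stochastically dominated by a sum of $2l$ geometric variables of mean $2^{l-s+1}$. Moreover, $R$ is independent of the channel, and the gaps between receptions have uniformly geometric tails. For $\beta\ge1$, two applications of Minkowski's inequality give $\|T\|_\beta=O(\|R\|_\beta)=O(l2^{l-s})$. For $\beta<1$, apply Jensen's inequality.
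\end{IEEEproof}

\subsection{Proof of Theorem \ref{power}}\label{powerproof}
\begin{IEEEproof}
Let $c=1-2\sqrt\sigma$, fix $0<\epsilon<c$, and put $y=(\log t)/(c-\epsilon)$. For $l\in(y,y+z)$, part 1 of Theorem \ref{linfix} gives $\Pr[T\le t\mid L=l]\le t2^{-(c-o(1))l}$, which tends to $0$ as $t\to\infty$. By (\ref{tail}), $\Pr[T>t]\ge t^{-\lambda/(c-\epsilon)-o(1)}$. Letting $\epsilon\to0$ proves the lower bound.

For equality, use part 2 with $s=\max\{1,\lfloor2\sqrt\sigma\,l\rfloor\}$. The memory coefficient is at most $\sigma$, and
\begin{align}
\E[T^\beta]\le\sum_l2^{-(\lambda-o(1))l}\,C_\beta\,(2l\,2^{cl})^\beta.\notag
\end{align}
The series converges for every $\beta<\lambda/c$. Markov's inequality then gives $\limsup_{t\to\infty}\log\Pr[T>t]/\log t\le-\lambda/c$.
\end{IEEEproof}

\section{Conclusion}
For the random linear rateless code over a Markov modulated erasure channel, light-tailed delay costs $(1/4+o(1))l^2$ bits of receiver memory. No form of nonlinear processing improves on the constant achieved by Gaussian elimination, and more memory does not reduce the delay of an error-free decoder. The same constant is the memory threshold for learning parities from polynomially many samples.

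Below the threshold we determined the optimal power law for linear decoders. For arbitrary decoders we proved that the tail is heavy, but our bound $2^{\Omega(l^{1/3})}$ on the delay is weaker than the exponential bound that \cite{Raz16} gives for small $\sigma$. The loss comes from the restart in Lemma \ref{restart}, which is paid for each time the horizon doubles. It remains open whether the index $\lambda/(1-2\sqrt\sigma)$ is optimal among all decoders.

\end{document}
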